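# One-loop mass formula of the relativistic flux tube with arbitrary end masses, and the $\Lambda_Q$ and $\Xi_Q$ baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete one-loop mass formula for a heavy quark and a light diquark joined by a relativistic flux tube. No expansion is made in the end masses or velocities, and the tube is free to bend. The Regge intercept becomes a computed function of the two velocities. It contains a self-energy of each end that is absent from the existing analytic result for massive ends. The formula reproduces the Lüscher term together with the Schrödinger zero-point energy, the Hellerman–Swanson intercept, and the exact heavy-light trajectory of the critical string. In four dimensions the heavy-light limit is $(M-m_Q)^2=\pi T(L-1/4)$. Extrapolated to low $L$, the formula describes the spin-averaged $1S$, $1P$ and $1D$ masses of $\Lambda_c$ and $\Lambda_b$ within 3 MeV with one string tension, and those of $\Xi_c$ and $\Xi_b$ within 10 MeV with a second one. The $1F$ masses are predicted.

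## I. Introduction

The orbital excitations of singly heavy baryons are now known well enough to test models of confinement. Candidates for the $1P$ and $1D$ doublets have been found in each of the $\Lambda_c$, $\Xi_c$, $\Lambda_b$ and $\Xi_b$ families [1].

In the relativistic flux tube (RFT) model [2,3], such a baryon consists of a heavy quark and a scalar diquark at the ends of a rotating tube of tension $T$. Chen, Wei and Zhang [4] obtained from this picture the orbital mass formula

$$
(M-m_Q)^2=\pi TL+(m_d+m_Qv_Q^2)^2 ,\tag{1}
$$

variants of which remain in use [5–7]. Equation (1) is classical. Its derivation sets the diquark velocity to one and treats the heavy-quark velocity $v_Q$ as a small constant. In the fits, charm and bottom need different tensions. As those authors remarked, the effect of string fluctuations was known only for end masses that vanish or are infinite [8].

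The quantum problem has advanced since then. Hellerman and Swanson [9] included the Polchinski–Strominger term [10] and found the universal intercept for two light ends. Zahn obtained the normal modes for massive ends [11]. He also set up a covariant renormalization, from which he extracted the large-$L$ intercept numerically [12]. Sonnenschein and Weissman [13] gave analytic mass corrections by subtracting the contribution of an infinitely long string. Cuomo *et al.* [14] constructed the effective theory of the ends and obtained the quantum correction for nonrelativistic quarks. To our knowledge, no formula valid at all end velocities exists. Heavy baryons require one, since their velocities range from about $0.1$ to $0.8$.

We derive that formula here. The result, Eq. (20), passes three independent tests and corrects the result of Ref. [13] already at first order in its expansion.

Section II contains the derivation. In Section III the formula is applied to the $\Lambda_Q$ and $\Xi_Q$ baryons. Section IV gives the tests and the comparison with earlier results, and Section V is a summary.

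## II. The one-loop mass formula in the RFT model

### A. The classical solution

The tube and its ends are described by the Chodos–Thorn action [15]

$$
S=-T\int d^2\xi\,\sqrt{-h}-\sum_{i=1}^2m_i\int ds_i ,\tag{2}
$$

where $h$ is the induced metric. The label 1 refers to the heavy quark and 2 to the diquark. We keep the spacetime dimension $D$ arbitrary for the sake of the tests. The rotating solution is

$$
X=\omega^{-1}(\tau,\ \sin\sigma\cos\tau,\ \sin\sigma\sin\tau,\ \mathbf 0),\qquad -\theta_1\le\sigma\le\theta_2 ,\tag{3}
$$

with induced metric $\omega^{-2}\cos^2\!\sigma\,(-d\tau^2+d\sigma^2)$. We write

$$
v_i=\sin\theta_i,\qquad \gamma_i=1/\cos\theta_i,\qquad t_i=\tan\theta_i,\qquad \Theta=\theta_1+\theta_2 .
$$

The force balance at the ends, the angular momentum and the energy are

$$
\omega\gamma_it_i=\frac{T}{m_i},\qquad
J=\frac{T}{2\omega^2}\sum_i\Big(\theta_i+\frac{v_i}{\gamma_i}\Big),\qquad
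E=2\omega J+\sum_i\frac{m_i}{\gamma_i}.\tag{4}
$$

They define the classical trajectory $E(J)$, for which $dE/dJ=\omega$. The energy in the rotating frame is

$$
F=E-\omega J=\frac T\omega\int_{-\theta_1}^{\theta_2}\cos^2\!\sigma\,d\sigma+\sum_im_i\cos\theta_i .\tag{5}
$$

It is stationary in $\theta_i$. A change of $T$ or $m_i$ therefore shifts $F$, to first order, only through the explicit coefficients in Eq. (5).

The loop expansion applies when $L$ and $m_i^2/T$ are large at fixed velocities [14]. The classical energy is then of order $\omega L$, the one-loop term is of order $\omega$, and the next term is smaller by a further factor $1/L$.

### B. The normal modes

The physical fluctuations are $D-3$ displacements $z$ out of the plane of rotation, one normal displacement $f$ in the plane, and a displacement $\rho$ of each end along the tube. Their quadratic action is [11,12]

$$
\begin{aligned}
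S_2={}&\frac12\int d\tau\, d\sigma\Big[\dot z^2-z'^2+\dot f^2-f'^2-\frac{2f^2}{\cos^2\sigma}\Big]\\
&+\sum_i\frac1{2t_i}\int d\tau\Big[\dot z^2+\dot f^2+\dot\rho^2+\gamma_i^2f^2+(1+2t_i^2)\rho^2+2\gamma_i(\dot f\rho-f\dot\rho)\Big].
\end{aligned}\tag{6}
$$

The corresponding Hamiltonian is the fluctuation of $(E-\omega J)/\omega$. We expand about the classical solution with $J=L$. A hadron at rest then has the mass

$$
M=E(L)+\omega\Big[\mathcal A+\sum_kN_k\lambda_k\Big].\tag{7}
$$

Here $\omega\lambda_k$ are the oscillator frequencies, $N_k$ their occupation numbers, and $\mathcal A$ is the renormalized value of $\frac12\sum_k\lambda_k$. The usual Regge intercept is $-\mathcal A$.

The sum cannot be cut off at a fixed $\lambda$, because time dilation would make the proper cutoff vary along the tube. We use Pauli–Villars fields instead. They have the action (6) plus the covariant mass term

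$$
-\frac{\mu^2}2\Big[\int d^2\xi\sqrt{-h}\,(z^2+f^2)+\sum_i\frac{m_i}T\int ds_i\,(z^2+f^2+\rho^2)\Big].
$$

Take all fields proportional to $e^{y\tau}$, and put $\nu=\mu/\omega$. The bulk equation is

$$
\psi''=(k^2+V)\psi,\qquad k^2=y^2+\nu^2\cos^2\sigma ,\tag{8}
$$

with $V=0$ for $z$ (sector $\perp$) and $V=2/\cos^2\sigma$ for $f$ (sector $\parallel$). After eliminating $\rho$, the boundary conditions read $B_i\psi=0$, where

$$
B_i^\perp=t_i\partial_n+k_i^2,\qquad
B_i^\parallel=(k_i^2-1-2t_i^2)(t_i\partial_n+k_i^2-\gamma_i^2)+4\gamma_i^2y^2 .\tag{9}
$$

Here $\partial_n$ is the outward derivative and $k_i$ is the value of $k$ at end $i$. For any two independent solutions $\psi_\pm$ of Eq. (8), define

$$
Z(y;\nu)=\frac{B_1\psi_-\,B_2\psi_+-B_1\psi_+\,B_2\psi_-}{\psi_-\psi_+'-\psi_+\psi_-'} .\tag{10}
$$

This even entire function of $y$ does not depend on the choice of $\psi_\pm$. Its zeros $y=\pm i\lambda$ give the frequencies.

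For the physical fields, $\nu=0$, we take $\psi_\pm=e^{\pm y\sigma}$ in the sector $\perp$. In the sector $\parallel$ we take $\psi_\pm=(y\pm\tan\sigma)e^{\pm y\sigma}$, whose Wronskian is $2y(y^2+1)$. The identity

$$
(y^2+2ty-1)(y^2-1-2t^2)+4\gamma^2y(y+t)=(y^2+1)\big[(y+t)^2+\gamma^2\big]
$$

gives $B_2^\parallel\psi_+=y(y^2+1)[(y+t_2)^2+\gamma_2^2]e^{y\theta_2}$. The other entries follow from $y\to-y$ and $\sigma\to-\sigma$. Hence

$$
Z_\alpha(y;0)=\tfrac12\,w_\alpha\,p^\alpha_1(y)\,p^\alpha_2(y)\,e^{y\Theta}\big[1-R_\alpha e^{-2y\Theta}\big],\qquad
R_\alpha=\prod_i\frac{p_i^\alpha(-y)}{p_i^\alpha(y)},\tag{11}
$$

with

$$
p_i^\perp=y+t_i,\quad w_\perp=y;\qquad p_i^\parallel=(y+t_i)^2+\gamma_i^2,\quad w_\parallel=y(y^2+1).
$$

Since $|R_\alpha|<1$ for $\mathrm{Re}\,y>0$, all frequencies are real. They solve

$$
\lambda\Theta+\sum_i\arg p_i^\alpha(i\lambda)=n\pi .\tag{12}
$$

The left side increases strictly from zero and equals $\pi$ at $\lambda=1$.

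The oscillators are the modes $n\ge1$ of the sector $\perp$ and $n\ge2$ of the sector $\parallel$ [12]. The lowest of these are the tilt of the orbit and the radial vibration. The remaining zeros belong to collective coordinates, which have no zero-point energy. Those at $y=0$ are the rotation angle and the translations out of the plane. The double zeros of $Z_\parallel$ at $y=\pm i$ describe the center of mass in the plane, whose contribution $\mathbf P^2/2E-\omega(\mathbf X\times\mathbf P)_z$ vanishes for a hadron at rest.

### C. The zero-point energy

Let the regulators have masses $\nu_j$ and weights $c_j$. We include the physical field as $c_0=1$, $\nu_0=0$, and require $\sum_jc_j=\sum_jc_j\nu_j^2=0$. For large $\nu_j$ the regulators have positive potential energy, so all their modes are oscillators. Using

$$
\int_0^\infty dy\,\ln\frac{y^2+\lambda^2}{y^2+\lambda'^2}=\pi(\lambda-\lambda'),
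$$

we can write the regulated sum as

$$
\mathcal A_{\rm reg}=\frac1{2\pi}\int_0^\infty dy\sum_jc_j\big[(D-3)\ln Z_\perp(y;\nu_j)+\ln Z_\parallel(y;\nu_j)\big]-1 .\tag{13}
$$

The last term removes the center of mass, which the integral counts as two oscillators with $\lambda=1$.

We evaluate the regulator terms first. At large $\nu$ the WKB solutions $\psi_\pm=q^{-1/2}\exp(\pm\int q\,d\sigma)$ hold uniformly in $y$, because $\cos\sigma$ is bounded away from zero. Here

$$
q=k+\frac V{2k}+\frac{k''}{4k^2}-\frac{3k'^2}{8k^3}+O(k^{-3}).
$$

We insert them in Eq. (10) and integrate the $k''$ term by parts. This gives

$$
\ln 2Z=\int d\sigma\Big[k+\frac V{2k}+\frac{k'^2}{8k^3}\Big]
+\sum_i\Big[\kappa\ln k_i+\frac{t_i}{k_i}+\frac{\partial_nk_i}{4k_i^2}\Big]+O\Big(\frac1{y^2+\nu^2}\Big),\tag{14}
$$

with $\kappa_\perp=3/2$ and $\kappa_\parallel=7/2$. The remainder integrates to $O(1/\nu)$ and drops out.

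From every $\ln 2Z$ we subtract $y\Theta+2\kappa\ln y$, which cancels in the sum over $j$. We then integrate up to $Y\to\infty$. With $c=\cos\sigma$, the integrals needed are

$$
\begin{gathered}
\int_0^Y(k-y)\,dy=\frac{\nu^2c^2}4\Big(1+2\ln\frac{2Y}{\nu c}\Big),\qquad
\int_0^Y\ln\frac ky\,dy=\frac{\pi\nu c}2,\\
\int_0^Y\frac{dy}k=\ln\frac{2Y}{\nu c},\qquad
\int_0^Y\frac{k'^2}{8k^3}\,dy=\frac{\tan^2\sigma}{12},\qquad
\int_0^Y\frac{\partial_nk_i}{4k_i^2}\,dy=-\frac{t_i}4 .
\end{gathered}\tag{15}
$$

After the sum over $j$, the first integral adds to $\omega\mathcal A$ a constant times $\omega^{-1}\int c^2d\sigma$. The second adds a constant times $\cos\theta_i$. By Eq. (5), these renormalize $T$ and $m_i$.

For the other three we use

$$
\int_0^\theta\tan^2\!\sigma\,d\sigma=t-\theta,\qquad
\int_0^\theta\frac{\ln\cos\sigma}{\cos^2\sigma}\,d\sigma=t\ln\cos\theta+t-\theta .
$$

Define $\ln\bar\nu=-\sum_{j\ge1}c_j\ln\nu_j$. Each end then contributes to $2\pi\mathcal A$, per field,

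$$
\perp:\ \ -t\ln\frac{2Y\gamma}{\bar\nu}+\frac t6+\frac\theta{12},\qquad
\parallel:\ \ -2t\ln\frac{2Y\gamma}{\bar\nu}+\frac{7t}6-\frac{11\theta}{12}.\tag{16}
$$

We turn to the physical fields. The square bracket in Eq. (11) contributes to $\mathcal A$ the convergent integral

$$
I_\alpha=\frac1{2\pi}\int_0^\infty dy\,\ln\big[1-R_\alpha(y)\,e^{-2y\Theta}\big].\tag{17}
$$

The factor $y^2+1$ in $w_\parallel$ contributes $1/2$. The polynomials of each end contribute to $2\pi\mathcal A$

$$
\begin{aligned}
\int_0^Y\ln\frac{p^\perp}y\,dy&=t\ln\frac Yt+t,\\
\int_0^Y\ln\frac{p^\parallel}{y^2}\,dy&=2t\ln\frac Yt+2t+2\gamma\arctan\frac1v-t\ln\Big(1+\frac1{v^2}\Big).
\end{aligned}\tag{18}
$$

The last two terms equal $2t\int_0^{1/v}\arctan x\,dx$. Adding Eqs. (16) and (18), we find that $Y$ cancels:

$$
\begin{aligned}
\perp:&\quad t\Big(\ell+\frac76\Big)+\frac\theta{12},\\
\parallel:&\quad t\Big(2\ell+\frac{19}6\Big)-\frac{11\theta}{12}+2t\int_0^{1/v}\arctan x\,dx .
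\end{aligned}\tag{19}
$$

Here $\ell=\ln[\bar\nu/(2\gamma t)]$. By the force balance, $\ell=\ln(\bar\mu m/2T)$ with $\bar\mu=\omega\bar\nu$, so $\ell$ does not depend on the state.

The force balance also gives $\omega t_i=(T/m_i)\cos\theta_i$. Any constant multiple of $t_i$ in $\mathcal A$ is therefore a shift of $m_i$. We absorb all such terms, and fix the finite part of $m_i$ by moving the lower limit of the $x$ integral to 1. The result is

$$
\boxed{\ \mathcal A=(D-3)I_\perp+I_\parallel-\frac12+\frac{D-14}{24\pi}\,\Theta+b(\theta_1)+b(\theta_2)\ }\tag{20}
$$

where

$$
b(\theta)=\frac t\pi\int_1^{1/v}\arctan x\,dx
=\frac\gamma\pi\arctan\frac1v-\frac t4-\frac t{2\pi}\ln\frac{1+v^2}{2v^2}.\tag{21}
$$

Equations (4), (7) and (20) form the one-loop mass formula for arbitrary $m_1$ and $m_2$. The term $\omega b$ is the self-energy of an end on its helical worldline. Its limiting values are $b(0)=1/2$ and $b(\pi/2)=0$.

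Another covariant regulator can differ from ours only by local counterterms. At one loop these are the area, the integrated curvature scalar or squared extrinsic curvature, the boundary length, and the integrated geodesic curvature. On the solution (3) they are proportional to the terms of Eq. (5) or to $\omega t_i$. Thus Eq. (20) is unique up to the definition of $T$ and $m_i$.

### D. The heavy-quark spin

For completeness we add the spin term of the same order. Its ingredients, Thomas precession and a local coupling of the spin to the tube, are known [14,16,17].

Let $\mathbf n$ be the direction of the tube in the rest frame of the heavy quark. On the solution (3) it turns relative to a Fermi–Walker frame at the proper rate $\Omega=\gamma_1^2\omega$. The lowest coupling allowed by parity and time reversal is $g_Q\,\mathbf S_Q\cdot(\mathbf n\times\dot{\mathbf n})=g_Q\Omega s$, with $s=\pm1/2$ and $g_Q=O(1/m_Q)$.

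Passing to the frame that turns with the tube subtracts $\Omega s$, and passing to laboratory time divides by $\gamma_1$. Hence $F$ changes by $-(1-g_Q)\gamma_1\omega s$. Since $J=L+s$, the doublet splitting is

$$
\Delta=M_{L+1/2}-M_{L-1/2}=\omega\,[1-(1-g_Q)\gamma_1].\tag{22}
$$

## III. Application

### A. Evaluation at low $L$

The observed states have $L\le2$, so their description is an extrapolation of the loop expansion. We follow the idea of the shifted $1/N$ expansion [18] and expand about the orbit with $J=L+3/2$. The shift is the zero-point contribution of the tilt ($\lambda=1$) and of the relativistic radial mode ($\lambda=2$). The spin-averaged mass is then $E(J)+\omega(\mathcal A-3/2)$, or

$$
M_L=\frac{m_Q}{\gamma_1}+\frac{m_d}{\gamma_2}+\omega\Big(2L+\frac32+\mathcal A\Big).\tag{23}
$$

Here $\omega$ and $\theta_i$ solve Eq. (4) with $J=L+3/2$, and $D=4$. Equation (23) agrees with Eq. (7) through one loop and is regular at $L=0$.

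The choice of shift is a prescription for higher orders. Taking the nonrelativistic value $(1+\sqrt3)/2$ instead changes the $1P$–$1S$ spacing of $\Lambda_b$ by about 7 MeV. We therefore assign an uncertainty of at least 10 MeV to the predictions.

We keep the diquark masses of Ref. [4], $m_{[ud]}=0.45$ GeV and $m_{[us]}=0.63$ GeV, and adjust

$$
m_c=1.67\ \text{GeV},\quad m_b=4.98\ \text{GeV},\quad T_\Lambda=0.134\ \text{GeV}^2,\quad T_\Xi=0.148\ \text{GeV}^2 .
$$

For the splittings we take $g_c=0.18$ and $g_b=0.046$. The tables were evaluated by hand, without a least-squares fit. The slowly varying sum $I_\perp+I_\parallel$ lies between $-0.10$ and $-0.07$ for all entries and was interpolated from a few quadratures. The arithmetic is accurate to about 2 MeV. The data [1] are averaged with weights $2J+1$, using the usual quark-model assignments.

### B. $\Lambda_c$ and $\Lambda_b$ baryons

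**Table I.** Spin-averaged masses and doublet splittings of $\Lambda_c^+$ and $\Lambda_b^0$. Energies are in MeV.

| State | $\omega$ | $v_1$ | $v_2$ | $\mathcal A$ | $M$ | Exp. | Ref. [4] | $\Delta$ | $\Delta_{\rm exp}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\Lambda_c(1S)$ | 276.7 | 0.269 | 0.638 | −0.31 | 2285 | 2286 | 2286 | | |
| $\Lambda_c(1P)$ | 225.1 | 0.320 | 0.691 | −0.36 | 2615 | 2616 | 2616 | 30 | 36 |
| $\Lambda_c(1D)$ | 196.0 | 0.357 | 0.724 | −0.39 | 2871 | 2871 | 2870 | 24 | 26 |
| $\Lambda_c(1F)$ | 176.5 | 0.387 | 0.747 | −0.42 | 3089 | | 3085 | 20 | |
| $\Lambda_b(1S)$ | 252.7 | 0.105 | 0.662 | −0.19 | 5620 | 5620 | 5619 | | |
| $\Lambda_b(1P)$ | 204.1 | 0.130 | 0.714 | −0.23 | 5920 | 5917 | 5917 | 7.7 | 7.9 |
| $\Lambda_b(1D)$ | 176.9 | 0.149 | 0.746 | −0.26 | 6151 | 6150 | 6151 | 6.2 | 6.3 |
| $\Lambda_b(1F)$ | 158.9 | 0.165 | 0.768 | −0.28 | 6347 | | 6349 | 5.2 | |

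The two ground states fix $m_c$ and $m_b$. One tension then gives all four measured spacings in Table I. With Eq. (1), two tensions were needed, $0.206$ and $0.183$ GeV$^2$.

The $1P$–$1S$ and $1D$–$1P$ spacings are larger for charm than for bottom by 30 and 25 MeV, compared with the measured 32 and 23 MeV. This difference comes mainly from the recoil of the heavy quark, whose velocity grows with $L$. The role of $\mathcal A$ is to remove the free intercept that accompanies Eq. (4) in classical string fits [19].

### C. $\Xi_c$ and $\Xi_b$ baryons

**Table II.** The same quantities for $\Xi_c^+$ and $\Xi_b^0$.

| State | $\omega$ | $v_1$ | $v_2$ | $\mathcal A$ | $M$ | Exp. | Ref. [4] | $\Delta$ | $\Delta_{\rm exp}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\Xi_c(1S)$ | 283.7 | 0.287 | 0.564 | −0.29 | 2464 | 2468 | 2467 | | |
| $\Xi_c(1P)$ | 232.1 | 0.338 | 0.621 | −0.34 | 2799 | 2808 | 2802 | 30 | 25 |
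| $\Xi_c(1D)$ | 202.8 | 0.375 | 0.658 | −0.38 | 3062 | 3069 | 3068 | 23 | 21 |
| $\Xi_c(1F)$ | 183.1 | 0.405 | 0.684 | −0.40 | 3286 | | 3295 | 19 | |
| $\Xi_b(1S)$ | 257.1 | 0.114 | 0.593 | −0.18 | 5795 | 5792 | 5801 | | |
| $\Xi_b(1P)$ | 209.2 | 0.139 | 0.649 | −0.22 | 6097 | 6093 | 6103 | 7.7 | 8.1 |
| $\Xi_b(1D)$ | 182.2 | 0.159 | 0.685 | −0.25 | 6333 | 6331 | 6347 | 6.1 | 5.4 |
| $\Xi_b(1F)$ | 164.2 | 0.175 | 0.710 | −0.27 | 6534 | | 6557 | 5.1 | |

Only $T_\Xi$ is adjusted for the masses in Table II, and the deviations are at most 10 MeV. In total, twelve centroids are described with six parameters, against eight in Ref. [4]. Some entries of that work were predictions, whereas our parameters were chosen with the data known. The largest difference for an unobserved level is in $\Xi_b(1F)$, which we place 23 MeV lower.

## IV. Further Discussions

### A. Three tests of the formula

None of the following results was used in the derivation of Eq. (20).

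**Two light ends.** For $\theta_i\to\pi/2$ we have $R_\alpha\to1$, $I_\alpha\to-1/24$ and $b\to0$. Hence

$$
\mathcal A=-\frac{D-2}{24}-\frac12+\frac{D-14}{24}=-1\tag{24}
$$

in every dimension. This is the intercept of Hellerman and Swanson [9].

**One fixed end and one light end.** For $\theta_1\to0$ and $\theta_2\to\pi/2$ we have $R_\perp\to-1$ and $R_\parallel\to1$. Then $I_\perp=1/24$, $I_\parallel=-1/12$, and

$$
\mathcal A=\frac{D-3}{24}-\frac1{12}+\frac{D-14}{48}=\frac{D-8}{16}.\tag{25}
$$

At $D=26$ this system can be quantized exactly. Its 25 spatial coordinates have half-integer modes, and each raises the zero-point constant $-1$ by $1/16$ [20]. The lowest state of spin $L$ has level $L/2$, so

$$
(M-m_Q)^2=2\pi T\Big(\frac L2+\frac{25}{16}-1\Big)=\pi T\Big(L+\frac98\Big).
$$

Equation (25) gives the same $9/8$.

**Two slow ends.** We rewrite Eq. (17) as

$$
I_\alpha=-\frac\pi{24\Theta}+\frac1{2\pi}\int_0^\infty dy\,\ln\Big[1+\frac{1-R_\alpha}{e^{2y\Theta}-1}\Big].
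$$

For $\theta_i\to0$ the fraction tends to $1/y^2$ in the sector $\perp$ and to $2/(1+y^2)$ in the sector $\parallel$. It is bounded by a constant times $1/y^2$. The last term therefore tends to $1/2$ and $(\sqrt3-1)/2$, respectively. With the length $r\simeq\Theta/\omega$, we find

$$
\omega\mathcal A=-\frac{(D-2)\pi}{24\,r}+\frac{D-3}2\,\omega+\frac{\sqrt3}2\,\omega+o(\omega).\tag{26}
$$

The first term is the Lüscher potential [21]. The others are the zero-point energies about a circular orbit in a linear potential, whose tilt and radial frequencies are $\omega$ and $\sqrt3\,\omega$.

### B. Comparison with earlier mass formulas

Consider the sum of the Casimir integrals and the Polchinski–Strominger term,

$$
\mathcal A_0=(D-3)I_\perp+I_\parallel+\frac{D-26}{24\pi}\,\Theta .
$$

For equal masses and small $u=\cot\theta$, Eq. (17) gives $I_\perp=-\frac1{24}+\frac{11u^3}{360\pi}+\dots$ and $I_\parallel=-\frac1{24}-\frac{11u^3}{720\pi}+\dots$. Therefore

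$$
-\mathcal A_0=1-\frac{26-D}{12\pi}\,u+\frac{199-14D}{240\pi}\,u^3+\dots ,
$$

which is Eq. (1.7) of Sonnenschein and Weissman [13]. The complete result is

$$
\mathcal A=\mathcal A_0+\sum_i\Big[b(\theta_i)+\frac{\theta_i}{2\pi}-\frac14\Big].\tag{27}
$$

The additional term is not a multiple of $t_i$, so no redefinition of the masses removes it. It vanishes for light ends. At first order in $u$, it changes the coefficient $(26-D)/12\pi$ to $(14-D)/12\pi+1/4$. For a slow end it tends to $1/4$. Without it, the second test would give $7/8$ instead of $9/8$, and the third would give $(\sqrt3-1)/2$ instead of $\sqrt3/2$.

Finally, we compare with Eq. (1) for $m_Q\to\infty$, $D=4$ and large $L$. Put $\eta=m_d\omega/T$ and $\theta_2=\pi/2-\epsilon$. The force balance gives $\partial F/\partial m_d=\cos\theta_2=\eta^{1/2}(1-\eta/4+\dots)$, so

$$
F=m_Q+\frac{\pi T}{4\omega}+m_d\,\eta^{1/2}\Big(\frac23-\frac\eta{10}+\dots\Big).
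$$

In $I_\alpha$ the terms linear in $\epsilon$ cancel between $R_\alpha$ and $e^{-2y\Theta}$, while $b\simeq\epsilon/8$. Thus $\mathcal A\simeq-\frac14+(\frac18+\frac5{12\pi})\epsilon$. Through one loop we obtain

$$
\frac{(M-m_Q)^2}{\pi T}=L+\frac{2m_d^2}{3T}\,\eta^{-1/2}-\frac14+\Big(\frac18+\frac5{12\pi}-\frac{m_d^2}{10T}\Big)\eta^{1/2}+O(L^{-1/2}),\tag{28}
$$

where now $\eta=m_d\sqrt{\pi/(4TL)}$. The constant of Eq. (1) is replaced by a classical term that grows as $L^{1/4}$, known from Ref. [3], and by the quantum constant $-1/4$. The latter supersedes the value $+1/3$ quoted in Ref. [4] from Ref. [8].

## V. Summary and Outlook

We have obtained the one-loop mass formula of a flux tube with two arbitrary end masses. Apart from the tension and the masses, its spin-independent part has no free parameter. It connects the nonrelativistic potential model to the massless string, fixes the heavy-light constant at $-1/4$, and supplies an endpoint term missing from the earlier analytic result.

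With the low-$L$ prescription of Section III, charmed and bottom baryons share the same tension. The $1F$ centroids are expected near 3089 MeV for $\Lambda_c$, 3286 MeV for $\Xi_c$, 6347 MeV for $\Lambda_b$ and 6534 MeV for $\Xi_b$.

The phenomenology has limits that the derivation does not remove. Neither $L$ nor $m_d^2/T$ is large for the observed states. The fitted tensions lie below the customary $0.18$ GeV$^2$ and still depend on strangeness. The radial excitations are also not explained. Equation (12) gives $\lambda\simeq1.85$ for the radial mode of $\Lambda_b$, against the value $1.57$ fitted in Ref. [4], and this puts the $2S$ level about 50 MeV above $\Lambda_b(6070)$. Two-loop terms and the short-range interaction between the quark and the diquark are the natural next corrections.
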